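\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Disc}{\operatorname{Disc}}
\newcommand{\Fr}{\operatorname{Fr}}

\title[On a question of Zhu]{On a question of Zhu on curves over prime fields with prescribed $p$-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

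\begin{document}
\begin{abstract}
Zhu asked whether, for every prime $p$ and all $g\geq3$ and $0\leq r\leq g$, there is a curve over
$\F_p$ of genus $g$ and $p$-rank $r$ with trivial geometric automorphism group. For each prime
$p\not\equiv1\pmod{12}$, we answer this question affirmatively for all sufficiently large $g$ and
all $r$. For the remaining primes, we obtain the same conclusion apart from at most $p^{o(1)}$
values of $r$, all just below $g$. We also prove that over every finite field there is an ordinary
hyperelliptic curve of every genus.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The $p$-rank of a curve of genus $g$ in characteristic $p$ is an integer between $0$ and $g$.
Faber and van der Geer \cite[Theorem~2.3]{FvdG} determined the dimensions of the corresponding
strata in the moduli space of curves, and it follows that every value occurs over
$\overline{\F}_p$. One would like to know whether every value occurs over $\F_p$ itself. A
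dimension count cannot decide this. It produces points on a stratum only over a sufficiently large
finite field, and the size of that field is not controlled as the genus grows.

Put $k\coloneqq\overline{\F}_p$. All curves in this paper are smooth, projective, and geometrically
integral. For a curve $X$ over $\F_p$, write $g(X)$ for its genus, $J(X)$ for its Jacobian, and
$\Aut X$ for its automorphism group over $k$. The \emph{$p$-rank} $r(X)$ and the \emph{defect}
$\delta(X)$ are defined by
\[
 \#J(X)[p](k)=p^{r(X)}\qquad\text{and}\qquad \delta(X)\coloneqq g(X)-r(X).
\]
The curve is \emph{ordinary} if its defect is zero. Poonen \cite{Poonen} constructed a curve over
$\F_p$ with trivial automorphism group in every genus $g\geq3$. Zhu then asked whether the $p$-rank
can be prescribed as well.

\begin{question}[Zhu {\cite[Question~1]{Zhu}}]
Let $p$ be a prime, and let $g\geq3$ and $0\leq r\leq g$ be integers. Does there exist a curve $X$
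over $\F_p$ with $g(X)=g$, $r(X)=r$, and $\Aut X=\{1\}$?
\end{question}

\noindent
Achter, Glass, and Pries \cite[Corollary~1.1]{AGP} proved the analogous statement over $k$, and
they recorded the question over $\F_p$ as open for every $p$ \cite[Remark~1.2]{AGP}. Our first
result settles it in all large genera for three quarters of the primes, including $2$ and $3$.

\begin{theorem}\label{thm:main}
Let $p\not\equiv1\pmod{12}$ be a prime. There is an integer $g_0(p)$ such that, for all
$g\geq g_0(p)$ and all $0\leq r\leq g$, there is a curve $X$ over $\F_p$ with
\[
 g(X)=g,\qquad r(X)=r,\qquad \Aut X=\{1\}.
\]
\end{theorem}

For a prime $p\equiv1\pmod{12}$, let $\ell$ be the least integer $\ell\geq3$ for which
$\ell(\ell+2)$ is coprime to $p(p-1)$, and put
\begin{equation}\label{eq:cp}
 c_p\coloneqq\frac{(\ell-1)(\ell-3)}4.
\end{equation}
For these primes we miss a number of $p$-ranks that does not depend on the genus.

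\begin{theorem}\label{thm:other}
Let $p\equiv1\pmod{12}$ be a prime. There is an integer $g_0(p)$ such that the conclusion of
Theorem~\ref{thm:main} holds whenever $g\geq g_0(p)$ and either $r=g$ or $0\leq r\leq g-c_p$.
Moreover, $c_p=p^{o(1)}$ as $p\to\infty$.
\end{theorem}

For example, $c_{13}=2$, so that only the value $r=g-1$ is missing when $p=13$. The two theorems
give the following statement in every characteristic.

\begin{corollary}\label{cor:extreme}
For every prime $p$ and every sufficiently large $g$, there are curves over $\F_p$ of genus $g$
with trivial automorphism group that are ordinary, and others that have $p$-rank zero.
\end{corollary}

\begin{remark}
These results do not answer Zhu's question completely. They say nothing about $g<g_0(p)$, or about
the range $0<g-r<c_p$ when $p\equiv1\pmod{12}$. The reason for the congruence condition is
explained at the end of Section~\ref{sec:large}.
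\end{remark}

\begin{remark}
The closest earlier constructions over $\F_p$ use Artin--Schreier curves. Zhu \cite{Zhu} realized
every genus and $2$-rank over $\F_2$ by hyperelliptic curves, and showed that for $g\geq3$ they can
be chosen to have only two automorphisms. For odd $p$, an Artin--Schreier curve has genus divisible
by $(p-1)/2$ and $p$-rank divisible by $p-1$ (see \cite{PZ}), and it has an automorphism of order
$p$. Tafazolian and Kazemifard \cite{TK} recently determined when such a curve over $\F_p$ can be
chosen with automorphism group of order exactly $p$. Bartoli, Borges, Timpanella, and Zini
\cite{BBTZ} used quotients by groups of scalars to construct maximal curves with trivial
automorphism group, some of them over $\F_p$. Those curves have $p$-rank zero and special genera.
For odd $p$, Theorems~\ref{thm:main} and~\ref{thm:other} appear to be new even without the
condition on automorphisms.
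\end{remark}

Our last result concerns the ordinary case. If the hyperelliptic involution is allowed, then no
lower bound on the genus is needed.

\begin{theorem}\label{thm:ordinary}
For every prime $p$ and every $g\geq2$, there is an ordinary hyperelliptic curve of genus $g$ over
$\F_p$, and hence over every finite field of characteristic $p$.
\end{theorem}

\begin{remark}
Miller \cite{Miller} gave one-parameter families of hyperelliptic curves whose generic members are
ordinary, and Zhu \cite{Zhu26} has recently constructed further families. Generic ordinarity does
not provide an ordinary member over $\F_p$, because the Hasse invariant of a family may vanish at
all of its $\F_p$-points. The new content of Theorem~\ref{thm:ordinary} is the case $p\geq5$. The
case $p=2$ is contained in \cite{Zhu}, and for $p=3$ a twist of Miller's curves suffices.
\end{remark}

\subsection*{Strategy of proof}
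Let $q$ be a power of $p$. The Deuring--Shafarevich formula computes the $p$-rank of a cover
$y^q-y=f$ from the number of poles of $f$, so it involves no genericity assumption. Its drawback is
that the $p$-rank changes by a multiple of $q-1$. We remove this factor by choosing $f$ to be an
eigenfunction for an action of the roots of unity $\mu_m$, where $m\mid q-1$, and dividing the
cover by $\mu_m$. The quotient is a non-Galois cover of degree $q$, given by a trinomial of the kind
studied by Abhyankar \cite{Abhyankar}. An isogeny of Kani and Rosen \cite{KR} gives its genus and
$p$-rank. When $m=q-1$, a pole of order $d$ at a fixed point of $\mu_m$ adds exactly $1$ to the
$p$-rank and $(d-1)/2$ to the defect.

We apply this construction to two kinds of base curves, both built as towers with many rational
fixed points. Over an ordinary base, poles at the fixed points determine the defect, and a closed
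point of large degree makes the $p$-rank as large as we wish. Over a base of $p$-rank zero, the
number of poles determines the $p$-rank, and a pole of large order supplies the defect. In both
cases the lower steps of the tower are chosen to reach the required residue classes.

The covers have no deck transformations. As in Poonen's work \cite{Poonen}, the
Castelnuovo--Severi inequality shows that every automorphism descends to the base. We then exclude
the finitely many automorphisms of the base by counting.

Theorem~\ref{thm:ordinary} has a separate proof. We exhibit a monomial with small exponents in the
product of the discriminant and the Cartier--Manin determinant, and we apply Alon's Combinatorial
Nullstellensatz \cite{Alon}.

Section~\ref{sec:covers} constructs the covers, and Section~\ref{sec:aut} controls their
automorphisms. Sections~\ref{sec:large} and~\ref{sec:fixed} treat large and fixed $p$-rank.
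Section~\ref{sec:monomials} finds the monomial, and Section~\ref{sec:proofs} assembles the proofs.

\section{Non-Galois covers and their $p$-ranks}\label{sec:covers}

This section describes one construction, which we shall iterate. A \emph{point} of a curve means a
point over $k$, unless it is called closed. A point is \emph{rational} if it is defined over
$\F_p$. Fix a power $q$ of $p$ and a divisor $m\geq2$ of $q-1$, and let $\mu_m\subset\F_q^\times$ be
the subgroup of order $m$.

The invariants $g$, $r$, and $\delta$ are nonnegative, depend only on the isogeny class of the
Jacobian, and are additive on products. In particular, a curve covered by an ordinary curve is
ordinary, and a curve covered by a curve of $p$-rank zero has $p$-rank zero.

\subsection{Kummer curves}

A \emph{Kummer curve of level $m$} is a triple $(X,C,z)$, where $\pi\colon X\to C$ is a morphism of
degree $m$ between curves over $\F_p$, and
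\[
 \F_p(X)=\F_p(C)(z),\qquad z^m\in\F_p(C).
\]
Over $k$, this cover is Galois with group $\mu_m$, where $\zeta$ sends $z$ to $\zeta z$. For an
integer $a$, a function has \emph{weight $a$} if it lies in $z^a\F_p(C)$. This condition depends
only on $a$ modulo $m$.

A \emph{fixed point} is a point $P$ of $X$ fixed by all of $\mu_m$. Its \emph{type} is
\[
 \tau(P)\coloneqq\ord_P(z)\bmod m.
\]
Since $\pi$ is totally ramified at $P$, the type is a unit modulo $m$
\cite[Proposition~3.7.3]{Stichtenoth}. Every nonzero function $f$ of weight $a$ satisfies
\begin{equation}\label{eq:type}
 \ord_P(f)\equiv a\,\tau(P)\pmod m.
\end{equation}
Accordingly, we call a positive integer $d$ an \emph{allowed pole order} at $P$ in weight $a$ if
\[
 p\nmid d\qquad\text{and}\qquad d\equiv-a\,\tau(P)\pmod m.
\]

Let $f$ be a nonconstant function of weight $a$, all of whose poles have order prime to $p$. Define
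curves $X'$ and $C'$ by
\begin{equation}\label{eq:cover}
 \F_p(X')\coloneqq\F_p(X)(y),\qquad y^q-y=f,\qquad \F_p(C')\coloneqq\F_p(C)(yz^{-a}).
\end{equation}
Over $k$, the cover $X'\to X$ is Galois with group $V\coloneqq(\F_q,+)$. It is totally ramified at
the poles of $f$ and unramified elsewhere, and its different exponent above a pole of order $d$ is
$(q-1)(d+1)$ \cite[Proposition~3.7.10]{Stichtenoth}. The function $v\coloneqq yz^{-a}$ satisfies
\[
 z^{a(q-1)}v^q-v=fz^{-a},
\]
an equation with coefficients in $\F_p(C)$. Comparing degrees shows that $C'\to C$ has degree $q$
and that $(X',C',z)$ is again a Kummer curve of level $m$. Over $k$, the cover $X'\to C$ is Galois
with group
\[
 G\coloneqq V\rtimes\mu_m,
\]
where $\zeta\in\mu_m$ sends $(z,y)$ to $(\zeta z,\zeta^ay)$. We call \eqref{eq:cover} a
\emph{twisted step} if $a$ is a unit modulo $m$, and an \emph{invariant step} if $a=0$.

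\subsection{The invariants of a step}

Let $s$ be the number of poles of $f$, let $d_P$ be the order of the pole $P$, and put
\[
 w\coloneqq\frac12\sum_P(d_P-1).
\]
The next lemma shows that $s$ governs the $p$-rank and that $w$ governs the defect.

\begin{lemma}\label{lem:invariants}
For every step, we have
\begin{equation}\label{eq:upstairs}
\begin{aligned}
 r(X')&=r(X)+(q-1)\bigl(r(X)+s-1\bigr),\\
 \delta(X')&=\delta(X)+(q-1)\bigl(\delta(X)+w\bigr).
\end{aligned}
\end{equation}
For a twisted step, we also have
\begin{equation}\label{eq:downstairs}
\begin{aligned}
 r(C')&=r(C)+\frac{q-1}m\bigl(r(X)+s-1\bigr),\\
 \delta(C')&=\delta(C)+\frac{q-1}m\bigl(\delta(X)+w\bigr).
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
The Riemann--Hurwitz formula and the Deuring--Shafarevich formula \cite[Corollary~1.8]{Crew} give
\[
 g(X')-1=q\bigl(g(X)-1\bigr)+(q-1)(s+w),\qquad
 r(X')-1=q\bigl(r(X)-1\bigr)+(q-1)s.
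\]
These are equivalent to \eqref{eq:upstairs}.

In a twisted step, $\mu_m$ acts freely on $V\setminus\{0\}$. Hence $G$ is the union of $V$ and the
$q$ conjugates of $\mu_m$, and any two of these subgroups meet trivially. For a group with such a
partition, the theorem of Kani and Rosen \cite[Theorem~B]{KR} gives an isogeny over $k$
\[
 J(X')^q\times J(C)^{qm}\sim J(X)^q\times J(C')^{qm}.
\]
Therefore $m\bigl(r(C')-r(C)\bigr)=r(X')-r(X)$, and likewise for $\delta$. Now
\eqref{eq:downstairs} follows from \eqref{eq:upstairs}.
\end{proof}

The following example illustrates that the $p$-rank of $C'$ need not be divisible by $p-1$.

\begin{example}
Take $p=q=5$ and $m=4$. Let $X$ be the $z$-line, and let $C$ be the line with coordinate
$x\coloneqq z^4$. The function $f\coloneqq z^3+z^{-1}$ has weight $-1$, with $s=2$ and $w=1$. Thus
$C'$ has $5$-rank $1$ and defect $1$. Its equation is $v^5-xv=x^2+x$, or equivalently
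\[
 (2x+v+1)^2=4v^5+(v+1)^2.
\]
This curve has genus $2$. Its Cartier--Manin matrix is
$\left(\begin{smallmatrix}1&4\\0&0\end{smallmatrix}\right)$, which confirms that the $5$-rank is $1$.
\end{example}

To iterate the construction, we need to follow the fixed points. Twisted steps preserve them,
whereas invariant steps can multiply them.

\begin{lemma}\label{lem:fixed}
Let $P$ be a fixed point of $X$.
\begin{enumerate}
\item In a twisted step, exactly one point of $X'$ above $P$ is fixed, and the others have trivial
stabilizer in $\mu_m$. The fixed one is rational if $P$ is rational.
\item In an invariant step, all points of $X'$ above $P$ are fixed. If $P$ is rational and
$f(P)=0$, then there are $q$ such points, and $p$ of them are rational.
\end{enumerate}
In both cases, the fixed points above $P$ have type $\tau(P)$.
\end{lemma}
\begin{proof}
If $P$ is a pole of $f$, then there is only one point above it. That point is fixed, and it is
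rational if $P$ is. Otherwise, the points above $P$ correspond to the roots of $y^q-y=f(P)$, and
$\zeta$ acts on these roots through multiplication by $\zeta^a$. This proves (2). In a twisted
step, \eqref{eq:type} forces $f(P)=0$. The root $y=0$ is then fixed, and the other roots have
trivial stabilizer. This proves (1). Finally, the ramification index of $X'\to X$ is $1$ or $q$,
and $q\equiv1\pmod m$. Hence the type does not change.
\end{proof}

\subsection{Functions with prescribed poles}

We now produce the functions $f$ over the prime field. Fix a weight $a$ and distinct rational fixed
points $P_1,\ldots,P_t$, where $t\geq0$. Given allowed pole orders $d_j$ at these points, put
\[
 D\coloneqq d_1P_1+\cdots+d_tP_t.
\]
For a $\mu_m$-stable divisor $E$ over $\F_p$, let $L_a(E)$ denote the $\F_p$-space of functions of
weight $a$ in the Riemann--Roch space $L(E)$.

\begin{lemma}\label{lem:functions}
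With this notation, the following statements hold.
\begin{enumerate}
\item If $t\geq1$ and $d_1\geq2g(X)$, then the proportion of functions in $L_a(D)$ whose polar
divisor is exactly $D$ equals $(1-1/p)^t$.
\item There is an integer $e_0$, independent of the $d_j$, with the following property. For every
closed point $Q$ of $C$ of degree $e\geq e_0$, the divisor $\pi^*Q$ consists of $me$ distinct
points other than the $P_j$, and some function of weight $a$ has polar divisor exactly $D+\pi^*Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $E$ be $D$ in case (1) and $D+\pi^*Q$ in case (2). For $e$ large, $Q$ lies below no $P_j$ and
below no zero or pole of $z$, so $\pi$ is unramified above $Q$. In both cases, we may assume that
$E-P_1-\cdots-P_t$ has degree greater than $2g(X)-2$. Choose a uniformizer over $\F_p$ at each
$P_j$. By the Riemann--Roch theorem, the map
\[
 \lambda\colon L(E)\longrightarrow\F_p^t
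\]
that records the coefficients of the poles of order $d_j$ is surjective. Since $E$ is
$\mu_m$-stable, $L(E)$ is the direct sum of the spaces $L_b(E)$ with $b\in\Z/m\Z$. By
\eqref{eq:type}, the map $\lambda$ vanishes on $L_b(E)$ unless $b\equiv a\pmod m$. Thus
$\lambda$ is surjective on $L_a(E)$, which proves (1).

For (2), choose $f\in L_a(E)$ with $\lambda(f)=(1,\ldots,1)$, and write $f=z^au$. If $u$ has a pole
at $Q$, then $f$ has the required polar divisor. If not, fix an effective divisor $Z$ on $C$ such
that $\pi^*Z$ dominates the polar divisor of $z^a$. For $e$ large, the Riemann--Roch theorem on $C$
gives $u_1\in L(Q-Z)$ with a pole at $Q$. The polar divisor of $z^au_1$ is $\pi^*Q$, so
$f+z^au_1$ has the required poles.
\end{proof}

\section{Automorphisms}\label{sec:aut}

We show that $f$ can be chosen to make $\Aut C'$ trivial, provided that $f$ has either many poles
or one pole of large order. Throughout this section, we consider twisted steps over a fixed Kummer
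curve, and we assume that
\begin{equation}\label{eq:hypotheses}
 \F_p(\mu_m)=\F_q\qquad\text{and}\qquad g(C)\geq2.
\end{equation}
The groups $\Aut C$ and $\Aut X$ are then finite. We let automorphisms act both on points and on
function fields over $k$, and we write $\wp(h)\coloneqq h^p-h$.

\subsection{Descent to the base}

Once the genus of $C'$ is large, an automorphism of $C'$ gives a symmetry of the data defining the
cover.

\begin{lemma}\label{lem:descent}
Suppose that $g(C')>2q\,g(C)+(q-1)^2$ and that $\Aut C'$ is nontrivial. Then there are a nontrivial
$\gamma\in\Aut C$, an extension $\beta\in\Aut X$ of $\gamma$, and $c\in\F_q^\times$ such that
$\gamma$ permutes the images in $C$ of the poles of $f$, and
\begin{equation}\label{eq:symmetry}
 \beta(f)-cf\in\wp\bigl(k(X)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:hypotheses}, the group $V$ is an irreducible $\F_p[\mu_m]$-module. Hence $\mu_m$ is a
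maximal subgroup of $G$. It is not normal, and it meets its other conjugates trivially. It follows
that $k(C')/k(C)$ has no intermediate field and no nontrivial automorphism, and that its Galois
closure is $k(X')$.

Let $\alpha\in\Aut C'$ be nontrivial. If the subfields $k(C)$ and $\alpha(k(C))$ were different,
they would generate $k(C')$. Both have index $q$ and genus $g(C)$, so the Castelnuovo--Severi
inequality \cite[Theorem~3.11.3]{Stichtenoth} would give $g(C')\leq2q\,g(C)+(q-1)^2$. Therefore
$\alpha$ restricts to an automorphism $\gamma$ of $C$, which is nontrivial by the first paragraph.

Extend $\alpha$ to the Galois closure $k(X')$. The extension normalizes $G$, and hence also its
unique Sylow $p$-subgroup $V$. It therefore restricts to some $\beta\in\Aut X$. The images of the
poles of $f$ are exactly the points where $X'\to C$ is wildly ramified, so $\gamma$ permutes them.

Finally, let $c\in\F_q$, and put $y_c\coloneqq cy+(cy)^p+\cdots+(cy)^{q/p}$. Then $\wp(y_c)=cf$,
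and $cf\notin\wp(k(X))$ if $c\neq0$. Thus Artin--Schreier theory attaches to $k(X')/k(X)$ the
subgroup $\{cf:c\in\F_q\}$ of $k(X)/\wp(k(X))$. Since $\beta$ extends to $k(X')$, it preserves this
subgroup. This gives \eqref{eq:symmetry}.
\end{proof}

\subsection{A closed point of large degree}

Our first criterion uses the position of the poles. It is uniform in the orders $d_j$, which will
be needed in Section~\ref{sec:large}.

\begin{proposition}\label{prop:point}
Fix rational fixed points $P_1,\ldots,P_t$ and a weight $a$ that is a unit modulo $m$. There is an
integer $e_1$ such that, for every $e\geq e_1$ and all allowed pole orders $d_j$, there are a
closed point $Q$ of degree $e$ and a function $f$ of weight $a$ with polar divisor $D+\pi^*Q$ for
which $\Aut C'=\{1\}$.
\end{proposition}
\begin{proof}
Let $\Fr$ be the Frobenius map on the points of $C$. Call a point $x\in C(\F_{p^e})$ \emph{bad} if
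$\gamma(x)=\Fr^j(x)$ for some nontrivial $\gamma\in\Aut C$ and some $0\leq j<e$. We claim that
there are $O(p^{e/2})$ bad points.

The case $j=0$ contributes a bounded number. For the other cases, fix a nonconstant
$\varphi\in\F_p(C)$, and discard the poles of the finitely many functions $\varphi\circ\gamma$ with
$\gamma\in\Aut C$. If $1\leq j\leq e/2$, then $x$ is a zero of $\varphi\circ\gamma-\varphi^{p^j}$.
If $j>e/2$, then $x=\Fr^{e-j}(\gamma(x))$, so $x$ is a zero of
$\varphi-(\varphi\circ\gamma)^{p^{e-j}}$. Each of these is the difference of two functions of
different degrees. It is therefore nonzero, and it has $O(p^{\min(j,e-j)})$ zeros. Summing over $j$
and $\gamma$ proves the claim.

By the Weil bound, $C$ has $(1+o(1))p^e/e$ closed points of degree $e$. For large $e$, one of them,
say $Q$, contains no bad point. Viewing $Q$ as a set of $e$ points, we have
$\gamma(Q)\cap Q=\varnothing$ for all nontrivial $\gamma$. If $e>t$, then no such $\gamma$ permutes
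$Q\cup\{\pi(P_1),\ldots,\pi(P_t)\}$.

Choose $f$ by Lemma~\ref{lem:functions}(2). By \eqref{eq:downstairs}, we have
$g(C')\geq r(C')\geq me-1$. For large $e$, Lemma~\ref{lem:descent} now shows that $\Aut C'$ is
trivial.
\end{proof}

\subsection{A pole of large order}

When the number of poles is bounded, their position need not break the symmetry. We use
\eqref{eq:symmetry} instead, and show that it is satisfied by a vanishing proportion of functions.

\begin{proposition}\label{prop:pole}
Fix rational fixed points $P_1,\ldots,P_t$ with $t\geq1$, a weight $a$ that is a unit modulo $m$,
and allowed pole orders $d_2,\ldots,d_t$. For every sufficiently large allowed pole order $d_1$,
there is a function $f$ of weight $a$ with polar divisor $D$ for which $\Aut C'=\{1\}$.
\end{proposition}
\begin{proof}
Suppose that $f$ has polar divisor $D$, with $d_1$ large, and that $\Aut C'$ is nontrivial. We have
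$g(C')\geq(d_1-1)/2$ by \eqref{eq:downstairs}, so Lemma~\ref{lem:descent} gives a pair
$(\beta,c)$. The automorphism $\beta$ fixes $P_1$. Otherwise $\beta(f)-cf$ would have a pole of
order $d_1$ at $P_1$, whereas every pole of an element of $\wp(k(X))$ has order divisible by $p$.

There are finitely many pairs $(\beta,c)$ in which $\beta$ fixes $P_1$ and is nontrivial on $k(C)$.
For each of them, put $T(f)\coloneqq\beta(f)-cf$. The set
\[
 B\coloneqq\{f\in L_a(D):T(f)\in\wp(k(X))\}
\]
is an $\F_p$-subspace. By Lemma~\ref{lem:functions}(1), it suffices to prove that its codimension
tends to infinity with $d_1$. In the rest of the proof, $\ord$ denotes the order at $P_1$.

Choose $f_0$ of weight $a$ whose only pole is $P_1$, of order prime to $p$. Then $df_0\neq0$. The
functions in $\F_p(C)$ that are regular away from $\pi(P_1)$ generate $k(C)$ over $k$, so one of
them, say $u$, satisfies $\beta(u)\neq u$. Put
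\[
 \nu\coloneqq-\ord(u)\geq1,\qquad \rho\coloneqq\bigl(\beta(u)/u\bigr)^p,\qquad
 f_n\coloneqq u^{pn}f_0\quad(n\geq0).
\]
The function $\rho$ is a unit at $P_1$ and is different from $1$. Each $f_n$ has weight $a$ and
lies in $L_a(D)$ once $d_1$ is large enough. Differentiating gives
\[
 d\,T(f_n)=u^{pn}\omega_n,\qquad\text{where}\quad
 \omega_n\coloneqq\rho^n\,d\beta(f_0)-c\,df_0.
\]
The difference $\omega_{n+1}-\omega_n=\rho^n(\rho-1)\,d\beta(f_0)$ is nonzero, and its order does
not depend on $n$. Hence there is a constant $K\geq1$ such that $\ord(f_0)\geq-K$, such that
$\ord(\omega_n)\geq-K$ for all $n$, and such that $\ord(\omega_n)\leq K$ for at least one of any
two consecutive values of $n$. Choose an infinite set $\mathcal N$ of integers $n>2K+1$ with
$\ord(\omega_n)\leq K$, any two of which differ by more than $2K$.

Let $F$ be a nontrivial $\F_p$-linear combination of the $f_n$ with $n\in\mathcal N$, and let $n$ be
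the largest index that occurs. By the spacing of $\mathcal N$, the term of index $n$ has strictly
the smallest order in $d\,T(F)$. Thus
\[
 \ord\bigl(d\,T(F)\bigr)\leq-pn\nu+K,\qquad \ord\bigl(T(F)\bigr)\geq-pn\nu-K.
\]
Suppose that $T(F)=\wp(h)$. The second inequality gives $\ord(h)\geq-n\nu-K$. Since
$d\,T(F)=-dh$, we obtain $\ord(d\,T(F))\geq-n\nu-K-1$. Comparison with the first inequality gives
$(p-1)n\nu\leq2K+1$, which is false.

Consequently, the $f_n$ with $n\in\mathcal N$ that lie in $L_a(D)$ are linearly independent
modulo $B$. Their number tends to infinity with $d_1$, as required.
\end{proof}

\section{Curves of large $p$-rank}\label{sec:large}

We say that a pair $(r,\delta)$ is \emph{realized} if some curve over $\F_p$ has $p$-rank $r$,
defect $\delta$, and trivial automorphism group. In this section we realize pairs with large $r$ by
covering ordinary curves. In this section and the next, we take
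\[
 q\coloneqq\begin{cases}8,&p=2,\\27,&p=3,\\p,&p\geq5.\end{cases}
\]

\subsection{Ordinary base curves}

The closed point in Proposition~\ref{prop:point} changes the $p$-rank only by multiples of $q-1$.
We therefore prepare one base curve for each residue class. For a Kummer curve $(X,C,z)$ of even
level, write $\overline X\coloneqq X/\mu_2$, so that $\F_p(\overline X)=\F_p(C)(z^2)$.

\begin{lemma}\label{lem:bases}
Let $N\geq1$. Suppose that there is an ordinary Kummer curve of level $q-1$ with two distinct
rational fixed points, of types $\tau_1$ and $\tau_2$. Then there are ordinary Kummer curves
$(X_j,C_j,z)$ of level $q-1$, for $0\leq j\leq q-2$, with the following properties.
\begin{enumerate}
\item Each $X_j$ has $N$ rational fixed points of type $\tau_1$ and $N$ further ones of type
$\tau_2$, and $g(C_j)\geq2$.
\item The classes of $r(C_j)-j$ and $r(X_j)$ modulo $q-1$ do not depend on $j$. If $q$ is odd, the
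same holds for $2r(\overline X_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first multiply the fixed points. Given finitely many rational fixed points on an ordinary Kummer
curve $(X,C,z)$, choose a closed point $Q$ of $C$ of large degree. By the Riemann--Roch theorem,
some $f\in\F_p(C)$ has polar divisor $Q$ and vanishes at the images of the given points. Its poles
on $X$ are simple, so the resulting invariant step is ordinary by \eqref{eq:upstairs}. By
Lemma~\ref{lem:fixed}(2), each given point has $p$ rational fixed points of the same type above it.
After repeating this step, we obtain an ordinary Kummer curve $(X,C,z)$ with $N+q$ rational fixed
points of type $\tau_1$ and $N+q$ further ones of type $\tau_2$.

Choose $a$ with $a\tau_1\equiv-1\pmod{q-1}$, so that a simple pole is allowed at points of type
$\tau_1$. For $e$ large, Lemma~\ref{lem:functions}(2) gives a function of weight $a$ with simple
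poles at $j$ of these points and above a closed point of degree $e$, and with no other pole. Let
$(X_j,C_j,z)$ be the resulting twisted step. Here $w=0$ and $s=j+(q-1)e$. Thus $X_j$ is ordinary,
and Lemma~\ref{lem:invariants} gives
\[
 r(C_j)=r(C)+r(X)+j+(q-1)e-1,\qquad r(X_j)\equiv r(X)\pmod{q-1}.
\]
In particular, $g(C_j)\geq2$. The fixed points in (1) are supplied by Lemma~\ref{lem:fixed}(1).

If $q$ is odd, then $a$ is odd. The same function therefore defines a twisted step over the Kummer
curve $(X,\overline X,z)$ of level $2$, and its result is $(X_j,\overline X_j,z)$. By
\eqref{eq:downstairs}, the difference $r(\overline X_j)-r(\overline X)$ is divisible by $(q-1)/2$.
\end{proof}

For $p\equiv1\pmod{12}$, we start from a curve whose fixed points have the types $\ell$ and
$\ell+2$ that occur in \eqref{eq:cp}. Its ordinarity is classical.

\begin{lemma}\label{lem:fermat}
Let $p\geq5$, and let $\ell(\ell+2)$ be coprime to $p-1$. The equation
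\[
 z^{p-1}=x^\ell(1-x)^{\ell+2}
\]
defines an ordinary Kummer curve of level $p-1$ over the $x$-line. It has rational fixed points of
types $\ell$ and $\ell+2$.
\end{lemma}
\begin{proof}
The cover is totally ramified at $x=0$ and $x=1$, where $z$ has orders $\ell$ and $\ell+2$. The
Fermat curve $\xi^{p-1}+\eta^{p-1}=1$ covers it through $x=\xi^{p-1}$ and $z=\xi^\ell\eta^{\ell+2}$.
It remains to see that the Fermat curve is ordinary.

The Hasse--Witt matrix of the Fermat curve is indexed by triples of positive integers with sum
$p-1$. Its $(u,v)$ entry is the coefficient of $x^{pu-v}$ in
$(x_0^{p-1}+x_1^{p-1}-x_2^{p-1})^{p-1}$. This coefficient vanishes unless $u\equiv v\pmod{p-1}$,
that is, unless $u=v$. In that case it is $\pm(p-1)!/(u_0!\,u_1!\,u_2!)$, which is nonzero in
$\F_p$.
\end{proof}

\subsection{Prescribing the defect}

Define the set of defects
\[
 \Delta_p\coloneqq
 \begin{cases}
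 \Z_{\geq0},&p\not\equiv1\pmod{12},\\
 \{0\}\cup\Z_{\geq c_p},&p\equiv1\pmod{12}.
 \end{cases}
\]
One more twisted step realizes all of these defects. It is important that the threshold for the
$p$-rank does not depend on the defect.

\begin{proposition}\label{prop:large}
There is an integer $r_0$ such that $(r,\delta)$ is realized for all $r\geq r_0$ and all
$\delta\in\Delta_p$.
\end{proposition}
\begin{proof}
Put $M\coloneqq p(q-1)/2$. Let $b$ be $c_p$ if $p\equiv1\pmod{12}$ and $1$ otherwise, and put
$N\coloneqq b+M$. Every prime belongs to at least one of the following cases. In each case we
choose Kummer curves $\widetilde X_j\to C_j$ of level $m$, a weight $a$, and allowed pole orders.

\smallskip
\emph{Case 1: $p\equiv2\pmod3$.} Here $3\nmid p(q-1)$. Apply Lemma~\ref{lem:bases} to the $z$-line,
whose fixed points $0$ and $\infty$ have types $1$ and $-1$. Take $\widetilde X_j\coloneqq X_j$,
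$m\coloneqq q-1$, and $a\coloneqq-3$. The pole order $3$ is allowed at points of type $1$.

\smallskip
\emph{Case 2: $p\equiv3\pmod4$.} Here $m\coloneqq(q-1)/2$ is odd and at least $3$. Apply
Lemma~\ref{lem:bases} to the $z$-line, and take $\widetilde X_j\coloneqq\overline X_j$ with
generator $z^2$. The images of the fixed points of type $1$ are distinct rational fixed points of
type $1$. With $a\coloneqq-2$, the pole order $2$ is allowed at these points.

\smallskip
\emph{Case 3: $p\equiv1\pmod{12}$.} Apply Lemma~\ref{lem:bases} to the curve in
Lemma~\ref{lem:fermat}. Take $\widetilde X_j\coloneqq X_j$, $m\coloneqq p-1$, and $a\coloneqq-1$.
The pole orders $\ell$ and $\ell+2$ are allowed at points of the corresponding types.

\smallskip
In every case, $a$ is a unit modulo $m$ and \eqref{eq:hypotheses} holds. For $p=2$ and $p=3$, this
uses $\F_2(\mu_7)=\F_8$ and $\F_3(\mu_{13})=\F_{27}$. The curves $\widetilde X_j$ and $C_j$ are
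ordinary. By \eqref{eq:downstairs}, a twisted step with polar divisor $D+\pi^*Q$ therefore has
\begin{align}
 \delta(C')&=\sum_{i=1}^t\frac{q-1}m\cdot\frac{d_i-1}2,\label{eq:defect}\\
 r(C')&=r(C_j)+\frac{q-1}m\bigl(r(\widetilde X_j)+t-1\bigr)+(q-1)\deg Q.\label{eq:rank}
\end{align}

We first arrange the defect. For $\delta=0$, take $t=0$. Any other $\delta\in\Delta_p$ can be
written as $\delta_1+hM$, with $b\leq\delta_1<N$ and $h\geq0$. In Cases 1 and 2, each of the poles
listed above contributes $1$ to \eqref{eq:defect}. In Case 3, the contributions are $u$ and $u+1$,
where $u\coloneqq(\ell-1)/2$, and every integer at least $u(u-1)=c_p$ is a sum of copies of these
two numbers. In all cases, we can thus obtain $\delta_1$ with $1\leq t<N$ poles. We then increase
one pole order by $hpm$. The new order is still allowed, and \eqref{eq:defect} increases by $hM$.

For the value of $t$ just chosen, Lemma~\ref{lem:bases}(2) shows that \eqref{eq:rank} runs through
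all classes modulo $q-1$ as $j$ varies. Given $r$, we can therefore choose $j$ so that the equation
$r(C')=r$ determines an integer value of $\deg Q$. Only finitely many curves $\widetilde X_j$ and
sets of fixed points have been used. Hence, once $r$ exceeds a bound independent of $\delta$, this
value of $\deg Q$ is at least the threshold $e_1$ in Proposition~\ref{prop:point}. That proposition
provides the required curve $C'$.
\end{proof}

\begin{remark}
A pole of order $d$ at a fixed point has $\gcd(d,m)=1$ and contributes $(q-1)(d-1)/(2m)$ to
\eqref{eq:defect}. This equals $1$ only if $(d,m)$ is $(3,q-1)$ or $(2,(q-1)/2)$. When
$p\equiv1\pmod{12}$, both possibilities are excluded for every power $q$ of $p$. The smallest
defects therefore seem to require another construction for these primes.
\end{remark}

\section{Curves of fixed $p$-rank}\label{sec:fixed}

It remains to treat the finitely many $p$-ranks below $r_0$. Here we use base curves of $p$-rank
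zero, and no condition on $p$ is needed. All Kummer curves in this section have level $m=q-1$.

Start from the $z$-line, and consider steps in which the only pole of $f$ is the point above
$z=\infty$. That point remains unique, rational, and fixed, of type $-1$, and we continue to denote
it by $\infty$. The following lemma provides the towers that we need.

\begin{lemma}\label{lem:towers}
Let $n\geq0$ and $\delta$ be integers. There is a Kummer curve $(X,C,z)$ of $p$-rank zero, obtained
by steps of this kind and depending only on $n$ and on $\delta$ modulo $q-1$, such that the
following hold.
\begin{enumerate}
\item The curve $X$ has at least $p^n$ rational fixed points of type $1$ other than $\infty$, and
$g(C)\geq2$.
\item We have $2g(X)\equiv0$ and $2g(C)\equiv2\delta+2$ modulo $q-1$.
\item If $n\in\{0,1\}$, then $2g(X)+2g(C)\equiv2n\pmod p$.
\end{enumerate}
\end{lemma}
\begin{proof}
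First perform $n$ invariant steps. At each step, use the Riemann--Roch theorem to choose a function
on the current quotient curve that vanishes below all rational fixed points over $z=0$, and whose
only pole lies below $\infty$ and has order prime to $p$. Next perform $j$ twisted steps of weight
$-1$, where $1\leq j\leq q-1$. For these, Lemma~\ref{lem:functions}(1) provides functions whose only
pole is $\infty$, of any large allowed order $d$. Such an order satisfies $d\equiv-1\pmod{q-1}$.

Every step has $s=1$. By \eqref{eq:upstairs}, all curves in the tower have $p$-rank zero, so their
defects equal their genera. The same formula shows that $2g(X)$ remains divisible by $q-1$. In a
twisted step, \eqref{eq:downstairs} gives
\[
 2g(C')=2g(C)+2g(X)+d-1\equiv2g(C)-2\pmod{q-1}.
\]
A suitable choice of $j$ therefore gives (2). Statement (1) follows from Lemma~\ref{lem:fixed} and
from taking $d$ large.

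For (3), note that a point with trivial stabilizer has only points with trivial stabilizer above
it. By Lemma~\ref{lem:fixed}, every ramification point of $X\to C$ is therefore a fixed point, and
their number $R$ is $2$ if $n=0$ and $q+1$ if $n=1$. The Riemann--Hurwitz formula reads
\[
 2g(X)-2=(q-1)\bigl(2g(C)-2\bigr)+(q-2)R.
\]
Reducing it modulo $p$ gives $2g(X)+2g(C)\equiv4-2R\equiv2n$.
\end{proof}

In the final step, the desired defect determines the order of the pole at $\infty$. Part (2) of the
lemma puts this order in the correct class modulo $q-1$, and we must also keep it prime to $p$.

\begin{proposition}\label{prop:fixed}
For every $r\geq0$, there is an integer $\delta_0(r)$ such that $(r,\delta)$ is realized for all
$\delta\geq\delta_0(r)$.
\end{proposition}
\begin{proof}
Let $(X,C,z)$ be given by Lemma~\ref{lem:towers}, with $n\coloneqq r$ if $r\geq1$ and with
$n\in\{0,1\}$ if $r=0$. Put $P_1\coloneqq\infty$, and let $P_2,\ldots,P_{r+1}$ be other rational
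fixed points of type $1$. We work in weight $-1$. The pole orders $1$ and $2q-1$ are both allowed
at points of type $1$. If $r\geq1$, choose $d_2\in\{1,2q-1\}$, and put $d_i\coloneqq1$ for
$i\geq3$. Define
\[
 d_1\coloneqq2\delta+1-2g(X)-2g(C)-\sum_{i=2}^{r+1}(d_i-1).
\]
By Lemma~\ref{lem:towers}(2), we have $d_1\equiv-1\pmod{q-1}$.

If $p=2$, then $d_1$ is odd. Suppose that $p$ is odd. For $r\geq1$, the two choices of $d_2$ give
values of $d_1$ that differ by $2$ modulo $p$. For $r=0$, the same is true of the two choices of
$n$, by Lemma~\ref{lem:towers}(3). We may therefore arrange that $p\nmid d_1$, so that $d_1$ is an
allowed pole order at $\infty$ when it is positive.

For fixed $r$, only finitely many base curves and values of $d_2$ occur. Thus $d_1$ tends to
infinity with $\delta$, and Proposition~\ref{prop:pole} applies for all large $\delta$. It gives a
twisted step with polar divisor $\sum_id_iP_i$ and $\Aut C'=\{1\}$. Since $s=r+1$, formula
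\eqref{eq:downstairs} gives
\[
 r(C')=r,\qquad \delta(C')=g(C)+g(X)+\frac12\sum_{i=1}^{r+1}(d_i-1)=\delta.\qedhere
\]
\end{proof}

\section{Two monomials of least weight}\label{sec:monomials}

We turn to the preparation for Theorem~\ref{thm:ordinary}. Let $p$ be odd, and put
$e\coloneqq(p-1)/2$. For a polynomial $f$ of degree $2g+1$ or $2g+2$, define
\[
 f^e=\sum_\nu b_\nu x^\nu,\qquad A(f)\coloneqq(b_{pi-j})_{1\leq i,j\leq g},
\]
where $b_\nu\coloneqq0$ for $\nu<0$. If $f\in\F_p[x]$ is squarefree, then $A(f)$ is the
Cartier--Manin matrix of the curve $y^2=f(x)$. That curve is ordinary if and only if
$\det A(f)\neq0$ (see \cite{Yui}).

Let $a_1,\ldots,a_{2g+1}$ be indeterminates over $\F_p$, and put
\[
 h\coloneqq\sum_{i=1}^{2g+1}a_ix^{i-1},\qquad f\coloneqq xh.
\]
In this section, the \emph{weight} of $a_i$ is $i^2$, and the weight of a monomial is the sum of
the weights of its factors. Isolating a single monomial is a known way to prove that a generic
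Hasse--Witt determinant is nonzero (see, for example, Adolphson and Sperber \cite{AS}). For our
purpose, the size of its exponents is what matters.

\begin{lemma}\label{lem:cartier}
The part of $\det A(f)$ of least weight is $\prod_{i=1}^g a_{2i}^{\,e}$.
\end{lemma}
\begin{proof}
A monomial of $b_\nu$ is a product of $e$ variables whose indices have sum $\nu$. By the
Cauchy--Schwarz inequality, its weight is at least $\nu^2/e$, with equality only if all of the
indices are $\nu/e$. Consider the term of the determinant attached to a permutation $\sigma$. Each
of its monomials has weight at least
\[
 \frac1e\sum_{i=1}^g\bigl(pi-\sigma(i)\bigr)^2
 =\frac1e\sum_{i=1}^g(p-1)^2i^2+\frac pe\sum_{i=1}^g\bigl(i-\sigma(i)\bigr)^2.
\]
The right side is smallest exactly when $\sigma$ is the identity. The $i$th diagonal entry is
$b_{2ie}$, and its part of least weight is $a_{2i}^{\,e}$. Multiplying these proves the lemma.
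\end{proof}

The corresponding monomial of the discriminant is a vertex of its Newton polytope, as described by
Gelfand, Kapranov, and Zelevinsky \cite[Chapter~12]{GKZ}. We include the short computation, which
is valid in characteristic $p$.

\begin{lemma}\label{lem:disc}
The part of $\Disc h$ of least weight is $\prod_{i=2}^{2g}a_i^2$.
\end{lemma}
\begin{proof}
Replace $a_i$ by $\tilde a_i\coloneqq a_iT^{i^2}$, and work over the field
$\F_p(a_1,\ldots,a_{2g+1})((T))$. The Newton polygon of $h$ has $2g$ distinct slopes. Its roots are
therefore
\[
 \alpha_j=-\frac{\tilde a_j}{\tilde a_{j+1}}\bigl(1+O(T)\bigr),\qquad 1\leq j\leq2g,
\]
and their valuations decrease strictly with $j$. Up to a factor $1+O(T)$, the discriminant
$\tilde a_{2g+1}^{4g-2}\prod_{i<j}(\alpha_i-\alpha_j)^2$ equals
\[
 \tilde a_{2g+1}^{4g-2}\prod_{j=1}^{2g}\Bigl(\frac{\tilde a_j}{\tilde a_{j+1}}\Bigr)^{2(j-1)}
 =\prod_{i=2}^{2g}\tilde a_i^{\,2}.
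\]
The coefficient of the lowest power of $T$ is the part of least weight.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

The first two theorems follow by combining the two ranges of $p$-ranks. The third follows from the
monomials just computed, together with explicit equations in characteristics $2$ and $3$.

\subsection{Prescribed $p$-rank}

If the genus is large, then either the $p$-rank exceeds $r_0$ or the defect is large in terms of
the $p$-rank.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:other}]
Let $r_0\geq1$ and $\delta_0(r)$ be as in Propositions~\ref{prop:large} and~\ref{prop:fixed}, and
put
\[
 g_0(p)\coloneqq r_0+\max_{0\leq r<r_0}\delta_0(r).
\]
Suppose that $g\geq g_0(p)$, that $0\leq r\leq g$, and that $\delta\coloneqq g-r$ lies in
$\Delta_p$. If $r\geq r_0$, then $(r,\delta)$ is realized by Proposition~\ref{prop:large}. If
$r<r_0$, then $\delta\geq\delta_0(r)$, and it is realized by Proposition~\ref{prop:fixed}.

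It remains to bound $c_p$. Let $\omega$ be the number of primes dividing $p(p-1)$. The polynomial
$x(x+2)$ has one root modulo $2$ and two roots modulo each odd prime. By inclusion--exclusion, the
number of integers $1\leq x\leq L$ with $x(x+2)$ coprime to $p(p-1)$ is at least
$3^{-\omega}L-3^\omega$. For $L=3\cdot9^\omega$, there are at least two such integers. Both are
odd, so $\ell\leq3\cdot9^\omega$ and $c_p\leq3\cdot81^\omega$. Since
$\omega=O(\log p/\log\log p)$, we conclude that $c_p=p^{o(1)}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:extreme}]
Apply Theorem~\ref{thm:main} or Theorem~\ref{thm:other} with $r=g$ and with $r=0$.
\end{proof}

\subsection{Ordinary hyperelliptic curves}

We use the following case of the Combinatorial Nullstellensatz \cite[Theorem~1.2]{Alon}. If a
homogeneous polynomial over $\F_p$ contains, with nonzero coefficient, a monomial whose exponents
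are all at most $p-1$, then it is nonzero at some point with coordinates in $\F_p$.

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
Suppose first that $p\geq5$. In the notation of Section~\ref{sec:monomials}, the polynomial
\[
 \Phi\coloneqq a_1a_{2g+1}\cdot\Disc h\cdot\det A(f)
\]
is homogeneous in the $a_i$. By Lemmas~\ref{lem:cartier} and~\ref{lem:disc}, its part of least
weight is the monomial
\[
 a_1a_{2g+1}\prod_{i=2}^{2g}a_i^2\prod_{i=1}^g a_{2i}^{(p-1)/2}.
\]
Every exponent is at most $(p+3)/2\leq p-1$. Hence we can give the $a_i$ values in $\F_p$ for which
$\Phi\neq0$. Then $f=xh$ is squarefree of degree $2g+1$, and $A(f)$ is invertible. The curve
$y^2=f(x)$ is therefore ordinary of genus $g$.

For $p=3$, we use the following twists of members of Miller's families \cite{Miller}:
\[
 f\coloneqq
 \begin{cases}
 x^{2g+1}+x^{g+1}-x,&3\nmid g,\\
 x^{2g+2}+x^{g+1}-1,&3\mid g.
 \end{cases}
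\]
These are squarefree, because $u^2+u-1$ has distinct nonzero roots and the exponent $g$ or $g+1$
in the substitution for $u$ is prime to $3$. Here $e=1$, so the $(i,j)$ entry of $A(f)$ is the
coefficient of $x^{3i-j}$ in $f$, and $3-g\leq3i-j\leq3g-1$. In the first case, this entry is
nonzero exactly when $j\equiv3i-1\pmod g$. In the second, it is nonzero exactly when
$j\equiv3i\pmod{g+1}$. In both cases there is one nonzero entry in each row and each column, so
$A(f)$ is invertible.

For $p=2$, choose an irreducible polynomial $P\in\F_2[x]$ of degree $g+1$. The function $1/P$ has
$g+1$ simple poles. By the Riemann--Hurwitz and Deuring--Shafarevich formulas, the curve
$y^2+y=1/P(x)$ has genus $g$ and $2$-rank $g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abhyankar}
S.~Abhyankar,
\emph{Coverings of algebraic curves},
American Journal of Mathematics \textbf{79} (1957), 825--856.

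\bibitem{AGP}
J.~Achter, D.~Glass, and R.~Pries,
\emph{Curves of given $p$-rank with trivial automorphism group},
Michigan Mathematical Journal \textbf{56} (2008), 583--592.
\url{https://arxiv.org/abs/0708.2199}.

\bibitem{AS}
A.~Adolphson and S.~Sperber,
\emph{$A$-hypergeometric series and the Hasse--Witt matrix of a hypersurface},
Finite Fields and Their Applications \textbf{41} (2016), 55--63.

\bibitem{Alon}
N.~Alon,
\emph{Combinatorial Nullstellensatz},
Combinatorics, Probability and Computing \textbf{8} (1999), 7--29.

\bibitem{BBTZ}
D.~Bartoli, H.~Borges, M.~Timpanella, and G.~Zini,
\emph{Maximal curves with trivial automorphism group},
preprint (2026). \url{https://arxiv.org/abs/2610.35788}.

\bibitem{Crew}
R.~Crew,
\emph{\'Etale $p$-covers in characteristic $p$},
Compositio Mathematica \textbf{52} (1984), 31--45.

\bibitem{FvdG}
C.~Faber and G.~van der Geer,
\emph{Complete subvarieties of moduli spaces and the Prym map},
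Journal f\"ur die reine und angewandte Mathematik \textbf{573} (2004), 117--137.

\bibitem{GKZ}
I.~M.~Gelfand, M.~M.~Kapranov, and A.~V.~Zelevinsky,
\emph{Discriminants, Resultants, and Multidimensional Determinants},
Birkh\"auser, Boston, 1994.

\bibitem{KR}
E.~Kani and M.~Rosen,
\emph{Idempotent relations and factors of Jacobians},
Mathematische Annalen \textbf{284} (1989), 307--327.

\bibitem{Miller}
L.~Miller,
\emph{Curves with invertible Hasse--Witt-matrix},
Mathematische Annalen \textbf{197} (1972), 123--127.

\bibitem{Poonen}
B.~Poonen,
\emph{Varieties without extra automorphisms I: curves},
Mathematical Research Letters \textbf{7} (2000), 67--76.

\bibitem{PZ}
R.~Pries and H.~J.~Zhu,
\emph{The $p$-rank stratification of Artin--Schreier curves},
Annales de l'Institut Fourier \textbf{62} (2012), 707--726.

\bibitem{Stichtenoth}
H.~Stichtenoth,
\emph{Algebraic Function Fields and Codes}, second edition,
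Graduate Texts in Mathematics, vol.~254, Springer-Verlag, Berlin, 2009.

\bibitem{TK}
S.~Tafazolian and A.~Kazemifard,
\emph{Artin--Schreier curves of prescribed $p$-rank without extra automorphisms},
preprint (2026). \url{https://arxiv.org/abs/2610.13279}.

\bibitem{Yui}
N.~Yui,
\emph{On the Jacobian varieties of hyperelliptic curves over fields of characteristic $p>2$},
Journal of Algebra \textbf{52} (1978), 378--410.

\bibitem{Zhu}
H.~J.~Zhu,
\emph{Hyperelliptic curves over $\F_2$ of every $2$-rank without extra automorphisms},
Proceedings of the American Mathematical Society \textbf{134} (2006), 323--331.
\url{https://arxiv.org/abs/math/0608156}.

\bibitem{Zhu26}
H.~J.~Zhu,
\emph{Construction of generically ordinary families of hyperelliptic curves},
preprint (2026). \url{https://arxiv.org/abs/2606.31783}.

\end{thebibliography}
\end{document}
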